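\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ttu}{{\mathtt u}}
\newcommand{\ttd}{{\mathtt d}}
\newcommand{\tail}{\mathcal T}
\newcommand{\RV}{{\rm RV}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\eqlaw}{\overset{\mathcal L}{=}}

\title{\bf Persistent random walks: all the scaling limits\\ and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\rule{\linewidth}{.5pt}

\medskip
\noindent{\small{\bf Abstract}\; C\'enac, Le Ny, de Loynes and Offret studied the functional scaling limits of the double-infinite comb Persistent Random Walk (PRW) under a stability assumption and for a non-extremal drift. We remove both hypotheses and obtain a necessary and sufficient condition. If the position of the walk at a single time has a non-degenerate limit law, for any centering and any normalization, then the lengths of the runs satisfy one of four explicit conditions. Each of these conditions implies a functional limit theorem. The limits are the stable L\'evy processes of index $\alpha\in[1,2]$, the arcsine Lamperti anomalous diffusions, and stable subordinators run with an independent inverse stable clock. In the Cauchy case, where the earlier statement has to be corrected, every skewness occurs and the centering depends on the scale. The converse rests on a rigidity property of time-changed subordinators. We also show that no such classification holds for general context trees.}

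\noindent\rule{\linewidth}{.5pt}

\tableofcontents

\section{Introduction}

We consider a walk $\{S_k\}_{k\ge0}$ on $\mathbb Z$ with unit steps, whose probability of turning back depends on its current direction and on how long it has been following it. We write $\{S_t\}_{t\geq 0}$ for its linear interpolation, and we are interested in convergences of the form
\begin{equation}\label{scaling}
\left\{\frac{S_{ut}-m(u)\,ut}{\lambda(u)}\right\}_{t}\;\underset{u\to\infty}{\Longrightarrow}\;\{Y(t)\}_{t}.
\end{equation}
The main theorem of C\'enac, Le Ny, de Loynes and Offret \cite[Theorem 3.1]{CLLO} states such a convergence under two hypotheses: the mean drift $\mathbf m_S$ of the walk exists and lies in $(-1,1)$, and a certain combination of the lengths of the runs is attracted to a stable law.

Here we assume neither. We determine all the walks for which (\ref{scaling}) holds with a random limit, and we show that these are also the only walks for which some sequence $(S_k-b_k)/a_k$ has a non-degenerate limit law. This is the analogue for the PRW of the classical description of stable laws and their domains of attraction.

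\subsection{VLMC structure of increments}

The steps $X_k=S_k-S_{k-1}$ take values in $\{\ttd,\ttu\}\simeq\{-1,1\}$ and come from a Variable Length Markov Chain (VLMC). One reads the past $\cdots X_{k-1}X_k$ backwards until a leaf of a given complete binary tree is reached. This leaf, called the context, prescribes the law of $X_{k+1}$. The finite leaves of the \emph{double-infinite comb} are the words $\ttu^j\ttd$ and $\ttd^j\ttu$. For this tree, the walk turns back with some probability $\alpha^\ell_j$ after exactly $j$ consecutive steps in the direction $\ell$.

\subsection{Outline of the article}

Section \ref{frame} introduces the four conditions. The results are stated in Section \ref{results}: Theorem \ref{main} is the equivalence, and Theorems \ref{levy} and \ref{anom} identify the limits. Section \ref{comments} compares them with earlier work. Theorems \ref{levy} and \ref{anom} are proved in Sections \ref{prooflevy} and \ref{proofanom}. Section \ref{proofmain} contains the converse, and Section \ref{rigidity} the rigidity lemma on which it relies.

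\section{Framework and assumptions}\label{frame}

\subsection{Elementary settings and hypothesis}

As in \cite{CLLO}, the walk starts from $S_0=0$ at the beginning of a descent. Let $\tau_k^\ttd$ and $\tau_k^\ttu$ be the lengths of the $k$th descent and the $k$th rise. They form two independent i.i.d.\ sequences, with generic terms $\tau^\ttd$ and $\tau^\ttu$. Our only standing hypothesis is that the walk never freezes in one direction.

\begin{ass}[finite runs]
Both $\tau^\ttu$ and $\tau^\ttd$ are almost surely finite.
\end{ass}

Their laws are thus two arbitrary distributions on the positive integers. For $\ell\in\{\ttu,\ttd\}$ we set
\[
\tail_\ell(t):=\PP(\tau^\ell>t)=\prod_{j\le t}(1-\alpha_j^\ell),\qquad
\Theta_\ell(t):=\E[\tau^\ell\wedge t],\qquad
\phi_\ell(p):=1-\E[e^{-p\tau^\ell}].
\]
Let $\Sigma^\ell(s):=\sum_{k\le s}\tau^\ell_k$ and $N(t):=\max\{k\in\mathbb Z_+:\Sigma^\ttu(k)+\Sigma^\ttd(k)\le t\}$. Let $O^\ell(t)$ be the time spent moving in the direction $\ell$ during $[0,t]$. Then $O^\ttu(t)+O^\ttd(t)=t$, and
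\begin{equation}\label{sand1}
S_t=t-2O^\ttd(t),\qquad \Sigma^\ell(N(t))\le O^\ell(t)\le\Sigma^\ell(N(t)+1).
\end{equation}
Comparing $\lfloor s\rfloor$ with $N(t)$, we deduce that for all $s,t\ge0$,
\begin{equation}\label{sand2}
O^\ttd(t)\ \text{ lies between }\ \Sigma^\ttd(s)\ \text{ and }\ t-\Sigma^\ttu(s),
\end{equation}
in one order or the other. The same holds with $\ttu$ and $\ttd$ exchanged.

\subsection{Normalizing functions and the four conditions}

When both runs are integrable, we put as in \cite{CLLO}
\[
\mathbf d_T:=\E[\tau^\ttu]+\E[\tau^\ttd],\qquad \mathbf d_S:=\frac{\E[\tau^\ttu]-\E[\tau^\ttd]}{\mathbf d_T},\qquad
\tau^{\mathtt c}_k:=(1-\mathbf d_S)\tau_k^\ttu-(1+\mathbf d_S)\tau_k^\ttd .
\]
In general, for real $n>1$, let $x_\ell(n)$ be the unique positive solution of $n\Theta_\ell(x)=x$. It is continuous and increasing in $n$. We also set
\[
q_\ell(n):=\inf\{t\geq0:n\tail_\ell(t)\le1\},\qquad \ep_\ell(n):=\frac{q_\ell(n)}{x_\ell(n)},\qquad \ep(n):=\ep_\ttu(n)+\ep_\ttd(n).
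\]
Thus $\ep_\ell(n)$ compares the longest of $n$ runs with their total length. We write $\RV(\kappa)$ for the functions that are regularly varying at infinity with index $\kappa$. The four conditions are the following.

\begin{itemize}
\item[(S)] \emph{Stable case.} Both runs are integrable, and $\tau^{\mathtt c}_1$ is in the domain of attraction of a non-degenerate stable law of index $\alpha\in(1,2]$.
\item[(C)] \emph{Cauchy case.} The functions $\Theta_\ttu$, $\Theta_\ttd$ and $\ep$ are slowly varying, and $(\ep_\ttu-\ep_\ttd)/\ep$ has a limit $\beta\in[-1,1]$.
\item[(A)] \emph{Arcsine case.} Both tails are in $\RV(-\alpha)$ for some $\alpha\in[0,1)$, and $\tail_\ell/(\tail_\ttu+\tail_\ttd)$ has a limit $w_\ell>0$ for each $\ell$.
\item[(E)] \emph{Extremal case.} Possibly after exchanging $\ttu$ and $\ttd$, we have $\Theta_\ttd=o(\Theta_\ttu)$, $\tail_\ttu\in\RV(-\alpha)$ and $\Theta_\ttd\in\RV(1-\gamma)$, with $\alpha\in[0,1)$ and $\gamma\in(0,1]$. Necessarily $\alpha\le\gamma$.
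\end{itemize}

\subsection{Classical tools}

We use the following facts.

\emph{Convergence of types} \cite[VIII.2]{Feller}. Let $Z_j\Rightarrow Z$ with $Z$ non-degenerate, and let $g_j>0$. If $c_j+g_jZ_j$ is tight, then $g_j$ is bounded. If it converges in law, then $g_j\to g\geq0$, $c_j\to c$, and the limit is $c+gZ$.

\emph{Karamata's Tauberian theorem} \cite[Theorem 1.7.1, Corollary 8.1.7]{BGT}. For $\kappa\in[0,1]$, we have $\Theta_\ell\in\RV(1-\kappa)$ if and only if $\phi_\ell(1/t)\in\RV(-\kappa)$, and then $t\phi_\ell(1/t)\sim\Gamma(2-\kappa)\Theta_\ell(t)$. For $\kappa<1$ this is also equivalent to $\tail_\ell\in\RV(-\kappa)$, and then $\phi_\ell(1/t)\sim\Gamma(1-\kappa)\tail_\ell(t)$.

\emph{Null arrays} \cite[Theorem 15.28]{Kall}. The row sums of an infinitesimal array of independent variables converge in law if and only if the summed tails, truncated variances and truncated means converge to the corresponding characteristics of the limit. In particular, when $n,x\to\infty$, we have $\Sigma^\ell(n)/x\to1$ in probability if and only if
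\begin{equation}\label{wlln}
n\tail_\ell(\delta x)\to0\quad\text{and}\quad n\Theta_\ell(\delta x)/x\to1\qquad\text{for all }\delta>0.
\end{equation}

\emph{Skorokhod's theorem} \cite[Theorem 16.14]{Kall}. If the rows are i.i.d.\ and the row sums converge in law, then the partial sum processes converge in the ${\rm J}_1$-topology to the associated L\'evy process.

\section{Statements of the results}\label{results}

We refer to \cite{Whitt} for the ${\rm M}_1$-topology. When the limit is continuous, ${\rm M}_1$-convergence is the same as locally uniform convergence.

\begin{theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are $a_k>0$ and $b_k\in\mathbb R$ such that $(S_k-b_k)/a_k$ has a non-degenerate limit law.
\item[(ii)] There are functions $m(u)$ and $\lambda(u)>0$ such that (\ref{scaling}) holds in the ${\rm M}_1$-topology on $(0,\infty)$, with a c\`adl\`ag limit that is not deterministic.
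\item[(iii)] One of the conditions {\rm(S)}, {\rm(C)}, {\rm(A)}, {\rm(E)} holds.
\end{enumerate}
\end{theo}

The next two theorems give $m$, $\lambda$ and $Y$ in each case. By convergence of types, the limit laws in (i) are exactly the affine images of the laws of $Y(1)$ listed there.

\subsection{L\'evy situation}

\begin{theo}\label{levy}
In the following two cases, (\ref{scaling}) holds in the ${\rm M}_1$-topology on $[0,\infty)$.
\begin{enumerate}
\item[1)] Assume {\rm(S)}. Choose $c\in\RV(1/\alpha)$ such that $\sum_{k\le n}\tau_k^{\mathtt c}/c(n)\Rightarrow Y(1)$, where $Y$ is a centered $\alpha$-stable L\'evy process. Then the limit is $Y$, with $m(u)=\mathbf d_S$ and $\lambda(u)=c(u/\mathbf d_T)$.
\item[2)] Assume {\rm(C)}. Define $n=n(u)$ by $x_\ttu(n)+x_\ttd(n)=u$, let $\mu_\ell:=\Theta_\ell(\ep(n)x_\ell(n))$, and take
\[
m(u)=\frac{\mu_\ttu-\mu_\ttd}{\mu_\ttu+\mu_\ttd},\qquad \lambda(u)=\frac{2\,\ep(n)\,x_\ttu(n)\,x_\ttd(n)}{u}.
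\]
Then $Y$ is the $1$-stable L\'evy process of skewness $\beta$ given by
\[
\log\E[e^{i\theta Y(1)}]=\int_{\mathbb R}\big(e^{i\theta w}-1-i\theta\chi(w)\big)\frac{1+\beta\,{\rm sgn}(w)}{2w^2}\,dw,\qquad \chi(w):=(w\wedge1)\vee(-1).
\]
\end{enumerate}
\end{theo}

\subsection{Anomalous situations}\label{defanom}

Our subordinators may be killed, that is, sent to $+\infty$ at an exponential time. The \emph{exponent} $\Phi$ of a subordinator $T$ is defined by $\E[e^{-pT(s)}]=e^{-s\Phi(p)}$ for $p>0$, and its \emph{inverse} is $L(t):=\inf\{s:T(s)>t\}$. For $\kappa\in[0,1]$, let $T_\kappa$ have exponent $p^\kappa$ and let $L_\kappa$ be its inverse. Thus $T_1(s)=s$, while $L_0$ is constant in time and exponentially distributed.

Let $T^\ttu$ and $T^\ttd$ be independent non-zero subordinators. By analogy with (\ref{sand2}), we define $\cO(t)$ as the unique number such that
\begin{equation}\label{defO}
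\cO(t)\ \text{ lies between }\ T^\ttd(s)\ \text{ and }\ t-T^\ttu(s)\quad\text{for all }s\ge0.
\end{equation}
To see that this makes sense for $t>0$, let $\sigma$ be the passage time of $T^\ttu+T^\ttd$ above $t$. Then (\ref{defO}) means that $\cO(t)\in[T^\ttd(\sigma-),T^\ttd(\sigma)]$ and $t-\cO(t)\in[T^\ttu(\sigma-),T^\ttu(\sigma)]$. Almost surely the two subordinators have no common jump, so there is exactly one solution.

\begin{theo}\label{anom}
\leavevmode
\begin{enumerate}
\item[1)] Assume {\rm(A)}, and let $T^\ell$ have exponent $w_\ell\,p^\alpha$. Then (\ref{scaling}) holds locally uniformly on $[0,\infty)$, with $m(u)=0$, $\lambda(u)=u$ and $Y(t)=t-2\cO(t)$.
\item[2)] Assume {\rm(E)} with $\Theta_\ttd=o(\Theta_\ttu)$, and define $y(u)$ by $\phi_\ttd(1/y(u))=\phi_\ttu(1/u)$. Then (\ref{scaling}) holds with
\[
m(u)=1,\qquad\lambda(u)=2y(u),\qquad Y=-\,T_\gamma\circ L_\alpha,
\]
where $T_\gamma$ and $L_\alpha$ are independent. The convergence is in the ${\rm M}_1$-topology, on $[0,\infty)$ if $\alpha>0$ and on $(0,\infty)$ if $\alpha=0$. Exchanging $\ttu$ and $\ttd$ changes the signs of $m$ and $Y$.
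\end{enumerate}
\end{theo}

For $\alpha>0$, the limit in 1) is the arcsine Lamperti anomalous diffusion of \cite{CLLO}. For $\alpha=0$, it is the line $t\mapsto t$ with probability $w_\ttu$ and the line $t\mapsto-t$ otherwise.

\subsection{On general PRWs}

The classification cannot be extended to all context trees.

\begin{prop}
For every law $\nu$ on $[-1,1]$, there is a VLMC whose PRW has finite runs and satisfies $S_k/k\Rightarrow\nu$.
\end{prop}

\begin{proof}
We concatenate i.i.d.\ blocks. To build a block, draw $V$ with law $\nu$ and an independent integer $K\ge1$ with a slowly varying tail. Write $K$ conditionally independent pairs of letters, each equal to $\ttu\ttu$ with probability $(1+V)/2$ and to $\ttd\ttd$ otherwise, and then write $\ttu\ttd\ttu$. The word $\ttu\ttd\ttu$ occurs only at the ends of blocks. Hence, starting from a past that ends with $\ttu\ttd\ttu$, the letters form a VLMC whose context is the past read back to the last occurrence of this word. Since the tail of $K$ is slowly varying, the block in progress at time $k$ began at a time that is $o(k)$ in probability \cite[Section 8.6]{BGT}. Its mark $V$ is independent of the lengths of the blocks, and the law of large numbers concludes.
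\end{proof}

\section{Comments and contributions}\label{comments}

Numbered references to \cite{CLLO} are to its arXiv version.

\subsection{About the three theorems}

Assumption 2.2 of \cite{CLLO} corresponds to (S), to (A) with $\alpha>0$, and to part of (C). The limits in case (E) with $\alpha>0$ are predicted without proof in \cite[Section 4.3]{CLLO}.

For example, suppose that $\tail_\ell\in\RV(-\kappa_\ell)$ with $\kappa_\ttu<\kappa_\ttd$. If $\kappa_\ttu>1$, then (S) holds with $\alpha=\kappa_\ttu\wedge2$. If $\kappa_\ttu=1$, then (C) holds with $\beta=1$. If $\kappa_\ttu<1$, then (E) holds with $\alpha=\kappa_\ttu$ and $\gamma=\kappa_\ttd\wedge1$. On the other hand, if both tails are slowly varying and $\tail_\ttd=o(\tail_\ttu)$, then Theorem \ref{main} shows that no affine normalization of $S_k$ has a non-degenerate limit.

A direction that is negligible in the drift may still dominate the fluctuations. Suppose that $\tail_\ell(t)\sim t^{-1}(\log t)^{r_\ell-1}$ with $r_\ell>0$. Then $\ep_\ell(n)\sim r_\ell/\log n$, so (C) holds with $\beta=(r_\ttu-r_\ttd)/(r_\ttu+r_\ttd)$. When $r_\ttu>r_\ttd$ the mean drift is $1$, and yet the descents contribute to the limit at the leading order.

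\subsection{Two corrections}

First, the case $\alpha=1$ of \cite[Theorems 3.1 and 3.2]{CLLO} asserts a symmetric Cauchy limit with the constant centering $m(u)=\mathbf m_S$. This fails in general. Take $\tau^\ttd=1$ and $\tail_\ttu(t)\sim1/(t\log^2t)$. The assumption of \cite{CLLO} holds, with $\mathbf m_S=\mathbf d_S$. Theorem \ref{levy} gives $\beta=1$, while $\lambda(u)$ and $\mathbf d_S-m(u)$ are asymptotic to positive multiples of $u/\log^2u$ and $1/\log u$. Hence $(S_u-\mathbf m_Su)(\log u)/u$ tends in probability to a negative constant, and no normalization of $S_u-\mathbf m_Su$ has a non-degenerate limit.

Second, ${\rm M}_1$ cannot be replaced by ${\rm J}_1$ when $Y$ has jumps, contrary to \cite[Theorem 3.2 and Section 4.3]{CLLO}. The jumps of $t\mapsto S_{\lfloor ut\rfloor}/\lambda(u)$ tend to zero uniformly, so every ${\rm J}_1$-limit is continuous.

\subsection{Around sojourn times and continuous time random walks}

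The process $O^\ttd$ is the sojourn time of an alternating renewal process. Its one-dimensional limit laws under domain of attraction hypotheses go back to Tak\'acs \cite{Tak59,Tak74}; see also Kesten \cite{Kesten} for semi-Markov chains. Functional limits of the type found in case (S) appear for on/off sources in \cite[Chapter 8]{Whitt}. For case (A), see \cite{CLLO,FKY,Sera}. The processes of case (E) are limits of uncoupled continuous time random walks \cite{MS}, and Yamato \cite{Yamato} recently obtained joint limits for dominant and sub-dominant occupation times of regenerative processes under regular variation. Stable fluctuations of the occupation times of diffusions are studied in \cite{KW}, and the centering of random walks in the Cauchy domain is discussed in \cite{Berger}. The sufficiency of (S), (A) and (E) is therefore essentially known. We prove it because the converse uses the same lemmas. Relation (\ref{sand2}) is a form of the identities of Tak\'acs and Williams used in this literature.

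Earlier converses concern one regime at a time. For the normalization $a_k=k$, $b_k=0$ there is Lamperti's theorem \cite{Lamperti}, with the extensions \cite{Wat,SY}. For the uncentered number of renewals there is the converse of Darling and Kac \cite{DK}. For the central limit theorem with normalization $\sqrt k$, see Glynn and Whitt \cite{GW}. We borrow Lamperti's double transform in Section \ref{proofanom}, and the exponential time of Darling and Kac in Section \ref{rigidity}.

Our main contribution is the implication (i)$\Rightarrow$(iii), in which the two laws, the centering and the normalization are all arbitrary. To our knowledge this implication is new, as are Lemma \ref{rigid} and the exact condition (C).

\section{Proof of Theorem \ref{levy}}\label{prooflevy}

From now on, parameters such as $n$, $\eta$, $x_\ell$ or $y$ are real numbers depending on $u$. Limits are taken as $u\to\infty$, possibly along a sequence.

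\subsection{Reduction to two independent random walks}

Given positive numbers $n,\eta,\mu_\ttu,\mu_\ttd$, we set
\[
A^\ell(s):=\frac{\Sigma^\ell(ns)-\lfloor ns\rfloor\mu_\ell}{n\eta\mu_\ell},\qquad A:=A^\ttu-A^\ttd,
\]
and
\begin{equation}\label{defW}
W(t):=\frac1{n\eta}\left(\frac{O^\ttu(t)}{\mu_\ttu}-\frac{O^\ttd(t)}{\mu_\ttd}\right)
=\frac{\mu_\ttu+\mu_\ttd}{2n\eta\mu_\ttu\mu_\ttd}\left(S_t-\frac{\mu_\ttu-\mu_\ttd}{\mu_\ttu+\mu_\ttd}\,t\right).
\end{equation}
Let $0=t_0<t_1<\cdots$ be the turning times of the walk. The function $W$ is affine between them, and
\begin{equation}\label{turn}
\left|W(t_{\lfloor2ns\rfloor})-A^\ttu(s)+A^\ttd\big(s+\tfrac1{2n}\big)\right|\le\frac1{n\eta}.
\end{equation}

\begin{lem}\label{functional}
Suppose that $\eta\to0$, $n\eta\to\infty$ and $n(\mu_\ttu+\mu_\ttd)\sim u$. Suppose also that $A^\ttu(1)$ and $A^\ttd(1)$ are tight, and that $A(1)\Rightarrow Y(1)$ for a L\'evy process $Y$. Then $W(u\,\cdot)\Rightarrow Y$ in the ${\rm M}_1$-topology on $[0,\infty)$.
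\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that each $A^\ell(1)$ converges in law. By Skorokhod's theorem, $A^\ttu$ and $A^\ttd(\cdot+\frac1{2n})$ converge for ${\rm J}_1$ to independent L\'evy processes. These have no common jump, and their difference is distributed as $Y$. By (\ref{turn}), the step process $B(s):=W(t_{\lfloor2ns\rfloor})$ converges to $Y$ for ${\rm J}_1$, hence for ${\rm M}_1$.

Since $\Sigma^\ell(ns)/(n\mu_\ell)=\lfloor ns\rfloor/n+\eta A^\ell(s)$, we have $t_{\lfloor2ns\rfloor}/u\to s$ locally uniformly in probability. Now run through the completed graph of $B$ and the graph of $W(u\,\cdot)$ together. Stay at a vertex of the second during each horizontal piece of the first, and follow a segment of the second during each vertical piece. These two parametrizations have the same space component, and the difference of their time components tends to zero locally uniformly in probability. Hence $W(u\,\cdot)$ and $B$ have the same ${\rm M}_1$-limit.
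\end{proof}

We call $(u,n,x_\ttu,x_\ttd)$ a \emph{linear frame} if $n\to\infty$, $x_\ttu+x_\ttd\sim u$, and $\Sigma^\ell(n)/x_\ell\to1$ in probability for both $\ell$. If $\Theta_\ttu$ and $\Theta_\ttd$ are slowly varying, then $x_\ell(n)\in\RV(1)$ and (\ref{wlln}) holds for $x=x_\ell(n)$. Taking $u=x_\ttu(n)+x_\ttd(n)$ then gives a linear frame, which we call \emph{canonical}. In any linear frame, we set
\[
Q(\eta):=n\sum_{\ell}\E\left[1\wedge\Big(\frac{\tau^\ell}{\eta x_\ell}\Big)^2\right].
\]

\begin{lem}\label{linear}
Consider a linear frame and fix $t>0$.
\begin{enumerate}
\item[(a)] We have $N(ut)/n\to t$ and $O^\ell(ut)/x_\ell\to t$ in probability, and $Q(\delta)\to0$ for each fixed $\delta>0$.
\item[(b)] Suppose that $\eta\to0$ and $Q(\eta)=O(1)$. Put $z_\ell:=\eta x_\ell$ and $\mu_\ell:=\Theta_\ell(z_\ell)$. Then $z_\ell\to\infty$, $n\mu_\ell\sim x_\ell$, $n\eta\to\infty$, and $W(ut)-A(t)\to0$ in probability.
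\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\Sigma^\ell(ns)/x_\ell\to s$ for every $s$, so the first two claims follow from monotonicity and (\ref{sand1}). For any $\delta'>0$, the $\ell$-term of $Q(\delta)$ is at most $n\tail_\ell(\delta'x_\ell)+\delta'\delta^{-2}n\Theta_\ell(\delta'x_\ell)/x_\ell$. This tends to $\delta'/\delta^2$ by (\ref{wlln}), and $\delta'$ is arbitrary.

(b) Since $Q(\eta)\ge n(1\wedge z_\ell^{-2})$, we have $z_\ell\to\infty$. For fixed $\delta>0$, eventually
\[
0\le\frac{n}{x_\ell}\big(\Theta_\ell(\delta x_\ell)-\mu_\ell\big)\le\delta\,n\tail_\ell(z_\ell)\le\delta\,Q(\eta),
\]
so (\ref{wlln}) gives $n\mu_\ell\sim x_\ell$. Next, $Q(\eta)\ge n\mu_\ell^2/z_\ell^2\sim1/(n\eta^2)$, whence $n\eta\to\infty$.

The last claim follows by Anscombe's argument. Let $0<\delta<t$. By (a) and (\ref{turn}), with probability tending to one, $|W(ut)-A(t)|$ is at most $1/(n\eta)$ plus the oscillations of $A^\ttu$ and $A^\ttd$ on $[t-\delta,t+\delta]$. The probability that some $\tau^\ell_k$ in this window exceeds $z_\ell$ is $O(\delta)$. After truncation at $z_\ell$, the increments of $A^\ell$ in the window are centered and have total variance $O(\delta)$. We apply Kolmogorov's maximal inequality and let $\delta\to0$.
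\end{proof}

\subsection{The stable case}

Take $\mu_\ell=\E[\tau^\ell]$ and $n=u/\mathbf d_T$, and define $\eta$ by $2n\eta\mu_\ttu\mu_\ttd=\mathbf d_T\,c(n)$. Then $\eta\to0$, $n\eta\to\infty$, and $A(1)=\sum_{k\le n}\tau^{\mathtt c}_k/c(n)$. The variables $A^\ttu(1)$ and $A^\ttd(1)$ are independent and centered. With $\xi:=\tau_1^{\mathtt c}/c(n)$, Jensen's inequality and truncation give
\[
\E|A^\ell(1)|\le\E|A(1)|\le\big(n\E[\xi^2;|\xi|\le1]\big)^{1/2}+2n\E[|\xi|;|\xi|>1].
\]
The right-hand side is bounded by Karamata's theorem, because $\alpha>1$. Lemma \ref{functional} and (\ref{defW}) give the result.

\subsection{The Cauchy case}

We use the canonical frame, with $\eta=\ep(n)$, $z_\ell=\ep(n)x_\ell(n)$ and $\mu_\ell=\Theta_\ell(z_\ell)$. By (\ref{wlln}), $\eta\to0$. Put $c_\ttu:=(1+\beta)/2$ and $c_\ttd:=(1-\beta)/2$. Condition (C) implies that $z_\ell\in\RV(1)$ as a function of $n$, and that $q_\ell(rn)/z_\ell\to c_\ell r$ for all $r>0$. Since $rn\tail_\ell(wz_\ell)\le1$ if and only if $q_\ell(rn)\le wz_\ell$, we obtain
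\begin{equation}\label{tails}
n\tail_\ell(wz_\ell)\to c_\ell/w\qquad\text{for all }w>0.
\end{equation}
Let $1/h_\ell$ be an asymptotic inverse of $n\mapsto z_\ell$. Then $h_\ell\in\RV(-1)$, $nh_\ell(z_\ell)\to1$ and $\tail_\ell=O(h_\ell)$. By Karamata's theorem $\E[(\tau^\ell\wedge v)^2]=O(v^2h_\ell(v))$, so there is a constant $C$ such that
\begin{equation}\label{smallvar}
\limsup\, nz_\ell^{-2}\,\E[(\tau^\ell\wedge\delta z_\ell)^2]\le C\delta\qquad\text{for all }\delta>0.
\end{equation}
In particular $Q(\eta)=O(1)$, and Lemma \ref{linear} gives $n\eta\to\infty$ and $n\mu_\ell\sim x_\ell$. Therefore
\[
A^\ell(1)=(1+o(1))\sum_{k\le n}\big(\tau_k^\ell/z_\ell-\E[\chi(\tau^\ell/z_\ell)]\big).
\]
By (\ref{tails}) and (\ref{smallvar}), this converges to the law with log-characteristic function $c_\ell\int_0^\infty(e^{i\theta w}-1-i\theta\chi(w))w^{-2}dw$. Lemma \ref{functional} applies. Finally, $2n\eta\mu_\ttu\mu_\ttd/(\mu_\ttu+\mu_\ttd)\sim\lambda(u)$, and (\ref{defW}) completes the proof. \qed

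\section{Proof of Theorem \ref{anom}}\label{proofanom}

\subsection{Limits built from two subordinators}

Suppose that $n,y\to\infty$ and that the limits
\begin{equation}\label{exponents}
\Phi_\ttu(p):=\lim n\phi_\ttu(p/u),\qquad\Phi_\ttd(q):=\lim n\phi_\ttd(q/y)
\end{equation}
exist and are finite for all $p,q>0$. Pointwise limits of Bernstein functions are Bernstein functions \cite[Chapter 3]{SSV}, so these are the exponents of two subordinators $T^\ttu$ and $T^\ttd$, which we take independent. By Laplace transforms,
\begin{equation}\label{fdd}
\big(\Sigma^\ttu(n\,\cdot)/u,\ \Sigma^\ttd(n\,\cdot)/y\big)\Rightarrow(T^\ttu,T^\ttd)
\end{equation}
in the sense of finite-dimensional distributions, with values in $[0,\infty]$.

Let $L$ be the inverse of $T^\ttu$. We call $t>0$ \emph{regular} if $L(t-)=L(t)$ almost surely. When $\Phi_\ttu\neq0$, all but countably many $t$ are regular, and all $t>0$ are regular if $\Phi_\ttu$ is a multiple of a power.

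\begin{lem}\label{firstorder}
Assume (\ref{exponents}) with $\Phi_\ttu\neq0$ and $\Phi_\ttd\ne0$.
\begin{enumerate}
\item[(a)] If $y=u$, then $O^\ttd(u\,\cdot)/u\Rightarrow\cO$ locally uniformly, and for $p,q>0$,
\begin{equation}\label{double}
\int_0^\infty\E\big[e^{-p(t-\cO(t))-q\cO(t)}\big]dt=\frac{\Phi_\ttu(p)/p+\Phi_\ttd(q)/q}{\Phi_\ttu(p)+\Phi_\ttd(q)}.
\end{equation}
\item[(b)] If $y=o(u)$ and $\Phi_\ttd(0+)=0$, then $O^\ttd(ut)/y\Rightarrow T^\ttd(L(t))$, jointly for any finite set of regular times $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the variables in (\ref{fdd}) at rational times $s$, together with $O^\ttd(ut)/y$ for finitely many $t$. They take values in a compact metrizable space. Take a subsequential limit in law, realize the convergence almost surely, and call $\zeta(t)$ the limit of $O^\ttd(ut)/y$.

(a) Relation (\ref{sand2}) passes to the limit for rational $s$, and then extends to all $s$ by right-continuity. Thus $\zeta(t)=\cO(t)$. Tightness for the locally uniform topology holds because the paths are $1$-Lipschitz. Conditioning on the first descent and the first rise gives
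\[
\int_0^\infty\E\big[e^{-pO^\ttu(t)-qO^\ttd(t)}\big]dt=\frac{\phi_\ttd(q)/q+(1-\phi_\ttd(q))\,\phi_\ttu(p)/p}{\phi_\ttu(p)+\phi_\ttd(q)-\phi_\ttu(p)\phi_\ttd(q)}.
\]
Replacing $(p,q)$ by $(p/u,q/u)$ and dividing by $u$, we get (\ref{double}) by dominated convergence.

(b) Here $T^\ttd$ is finite. By (\ref{sand1}), for rational $s$ we have $\zeta(t)\ge T^\ttd(s)$ if $T^\ttu(s)<t$, and $\zeta(t)\le T^\ttd(s)$ if $T^\ttu(s)>t$. Since $t$ is regular, this gives $T^\ttd(L(t)-)\le\zeta(t)\le T^\ttd(L(t))$. By independence, $T^\ttd$ is almost surely continuous at $L(t)$.
\end{proof}

\subsection{Functional scaling limits}

Under (A), take $y=u$ and $n=1/(\phi_\ttu(1/u)+\phi_\ttd(1/u))$. The Tauberian theorem gives (\ref{exponents}) with $\Phi_\ell(p)=w_\ell\,p^\alpha$, and Lemma \ref{firstorder}(a) concludes.

Under (E), take $y=y(u)$ and $n=1/\phi_\ttu(1/u)$. Then (\ref{exponents}) holds with $\Phi_\ttu(p)=p^\alpha$ and $\Phi_\ttd(q)=q^\gamma$. For every $\delta>0$ we have $\phi_\ttd(1/(\delta u))=o(\phi_\ttu(1/u))$, so $y=o(u)$. By Lemma \ref{firstorder}(b), the finite-dimensional distributions of $(ut-S_{ut})/(2y)=O^\ttd(ut)/y$ converge to those of $T_\gamma\circ L_\alpha$ on $(0,\infty)$. If $\alpha>0$, both sides also vanish at $t=0$. All these processes are non-decreasing, so ${\rm M}_1$-convergence follows \cite[Corollary 12.5.1]{Whitt}. \qed

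\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Plan of the proof and preliminaries}

Theorems \ref{levy} and \ref{anom} show that (iii) implies (ii). Under (ii), there is a time $t>0$ at which $Y$ is almost surely continuous and $Y(t)$ is non-degenerate. Taking $u=k/t$ gives (i).

We assume (i) from now on. By (\ref{sand1}), it can be written as
\begin{equation}\label{hyp}
|O^\ttd(t)-b(t)-a(t)Z_t|\le1,\qquad Z_t\underset{t\to\infty}{\Longrightarrow}Z,
\end{equation}
where $Z$ is non-degenerate, $a(t)=a_{\lfloor t\rfloor}/2$, and $b$ is deterministic. The same holds for $O^\ttu$, with $-Z$ in place of $Z$. Since $0\le O^\ttd(t)\le t$, convergence of types gives $a(t)=O(t)$. Let $M_\ell(t)$ be the smallest median of $O^\ell(t)$. It is non-decreasing and $1$-Lipschitz in $t$, and it tends to infinity.

The proof has three steps. In Step 1, we show that $Z$ is stable as soon as there is a linear frame. In Step 2, we show that every sequence $u\to\infty$ has a subsequence of one of three types. In Step 3, we use the law of $Z$ to show that the type and its parameters do not depend on the subsequence.

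\subsection{Step 1: fluctuations in a linear frame}

\begin{lem}\label{stable}
Consider a linear frame and let $\eta:=a(u)(1/x_\ttu+1/x_\ttd)$. Then $\eta\to0$ and $Q(\eta)=O(1)$. With $\mu_\ell=\Theta_\ell(\eta x_\ell)$, there are constants $k_u$ such that $A(1)-k_u\Rightarrow-Z$. Moreover, $Z$ is stable with some index $\alpha\in(0,2]$, and $a(ut)/a(u)\to t^{1/\alpha}$ along the frame for all $t>0$.
\end{lem}

\begin{proof}
Since $O^\ell(u)/x_\ell\to1$, convergence of types gives $a(u)/x_\ell\to0$ for both $\ell$. Thus $\eta\to0$.

Let $\eta'\to0$ satisfy $Q(\eta')=O(1)$, and define $z_\ell$, $\mu_\ell$, $A$ and $W$ from $\eta'$ as in Lemma \ref{linear}(b). In (\ref{defW}), $W(t)$ is an affine function of $O^\ttd(t)$ whose slope is asymptotic to $-(1/z_\ttu+1/z_\ttd)$, and this tends to zero. Hence (\ref{hyp}) and Lemma \ref{linear}(b) give
\begin{equation}\label{AZ}
A(t)=k_u(t)-(1+o(1))\,\frac{\eta}{\eta'}\,\frac{a(ut)}{a(u)}\,Z_{ut}+o_\PP(1),
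\end{equation}
with $k_u(t)$ deterministic.

The function $Q$ is continuous and decreases from $2n$ to $0$, so we can choose $\eta'$ with $Q(\eta')=1$. By Lemma \ref{linear}(a), $\eta'\to0$. We claim that $\eta'=O(\eta)$. Otherwise, along a subsequence, (\ref{AZ}) shows that $A(1)-k_u(1)\to0$ in probability. The criterion for null arrays then gives $n\,{\rm Var}(\tau^\ell\wedge z_\ell)/z_\ell^2\to0$ for both $\ell$. Since $Q(\eta')=1$ and $\mu_\ell/z_\ell\sim1/(n\eta')$ for both $\ell$, it follows that $n\mu_\ell^2/z_\ell^2\to1/2$. Therefore ${\rm Var}(\tau^\ell\wedge z_\ell)/\mu_\ell^2\to0$. As $z_\ell\to\infty$, we get $\tau^\ell/\mu_\ell\to1$ in probability, so $\tau^\ttu$ and $\tau^\ttd$ are both constant. Then $S$ is deterministic, which contradicts (i).

The claim gives $Q(\eta)\le1\vee(\eta'/\eta)^2=O(1)$, so we may use (\ref{AZ}) with $\eta'=\eta$. At $t=1$ it gives $A(1)-k_u(1)\Rightarrow-Z$. Since $A(t)$ is a sum of $\lfloor nt\rfloor$ i.i.d.\ terms, the law of $-Z$ is infinitely divisible, and $A(t)$, suitably shifted, converges to its $t$th convolution power. By (\ref{AZ}) and convergence of types, each of these powers is an increasing affine image of the law of $-Z$, with scale factor $\lim a(ut)/a(u)$. Hence this law is stable, and the factor is $t^{1/\alpha}$.
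\end{proof}

\subsection{Step 2: the three types of subsequences}

When $Z$ is bounded below, we write $\widehat Z(q):=\E[e^{-q(Z-\operatorname{ess\,inf}Z)}]$.

\begin{lem}\label{types}
Every sequence $u\to\infty$ has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(I)] $Z$ is $\alpha$-stable and $a(ut)/a(u)\to t^{1/\alpha}$ for all $t>0$. If $\alpha\ge1$, the subsequence carries a linear frame.
\item[(II)] $Z$ is bounded, and (\ref{exponents}) holds with $y=u$ and $\Phi_\ell(p)=w_\ell\,p^\alpha$, where $\alpha\in[0,1)$ and $w_\ttu,w_\ttd>0$. The law of $\cO(t)/t$ is the increasing affine image of the law of $Z$ with essential bounds $0$ and $1$.
\item[(III)] Possibly after exchanging $\ttu$ with $\ttd$ and $Z$ with $-Z$, the variable $Z$ is bounded below, unbounded above and not stable. Moreover $a(u)\to\infty$, $a(u)=o(u)$, and for some $\alpha\in[0,1)$ and some function $\Psi$,
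\begin{equation}\label{typeIII}
\frac{\phi_\ttu(p/u)}{\phi_\ttu(1/u)}\to p^\alpha,\qquad
\frac{\phi_\ttd(q/a(u))}{\phi_\ttu(1/u)}\to\Psi(q),\qquad
\widehat Z(q)=\E\big[e^{-\Psi(q)L_\alpha(1)}\big].
\end{equation}
If $\alpha>0$, then $\Psi(q)=c\,q^\gamma$ with $c>0$ and $\gamma\in(0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
We pass to subsequences freely. One of the two medians is at most $u/2$. Since (\ref{sand2}) and Lemma \ref{firstorder} remain true when the directions are exchanged, we may assume that $M_\ttd(u)\le u/2$.

\medskip\noindent\emph{Choice of the scales.}
Let $y:=M_\ttd(u)+a(u)$, so that $y\to\infty$ and $y=O(u)$. By (\ref{hyp}), $O^\ttd(u)/y$ is tight. No subsequence of it tends to zero in probability, for then both $M_\ttd(u)/y$ and $a(u)/y$ would tend to zero. We may assume that $y/u$ converges. If the limit is positive we replace $y$ by $u$, which preserves these two properties. Thus either $y=u$ or $y=o(u)$.

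Let $n:=1/(\phi_\ttu(1/u)+\phi_\ttd(1/y))$. The functions $n\phi_\ttu(p/u)$ and $n\phi_\ttd(p/y)$ are concave, non-negative and at most $1\vee p$. We may therefore assume that (\ref{exponents}) holds locally uniformly on $(0,\infty)$, with $\Phi_\ttu(1)+\Phi_\ttd(1)=1$.

We check the hypotheses of Lemma \ref{firstorder}. By (\ref{sand2}) and (\ref{fdd}), for all $s,\delta>0$,
\[
\liminf\PP(O^\ttd(u)\le\delta y)\ge\PP(T^\ttd(s)<\delta)\,\PP(T^\ttu(s)>1).
\]
If $\Phi_\ttd=0$, letting $s\to\infty$ gives $O^\ttd(u)/y\to0$, which is excluded. If $y=u$ and $\Phi_\ttu=0$, the same argument gives $O^\ttu(u)/u\to0$, contrary to $M_\ttd(u)\le u/2$. If $y=o(u)$, we have for all $s,K>0$
\[
\liminf\PP(O^\ttd(u)>Ky)\ge\PP(T^\ttd(s)>K)\,\PP(T^\ttu(s)<1/2).
\]
Tightness then excludes $\Phi_\ttu=0$ (let $s\to\infty$) and $\Phi_\ttd(0+)>0$ (fix a small $s$). So Lemma \ref{firstorder} applies. We distinguish four cases.

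\medskip\noindent\emph{Case 1: both exponents are linear.}
Write $\Phi_\ell(p)=c_\ell\,p$. Multiplying $n$ by a constant, we may assume that $c_\ttu u+c_\ttd y\sim u$. Then $(u,n,c_\ttu u,c_\ttd y)$ is a linear frame, and Lemma \ref{stable} gives (I).

\medskip\noindent\emph{Case 2: $y=u$ and the exponents are not both linear.}
We first find the essential bounds of $\cO(t)\in[0,t]$ for $t>0$. If $\Phi_\ttu$ is not linear, then $\PP(T^\ttu(s)>t)>0$ for all $s>0$. Taking $s$ small in (\ref{defO}), we see that $\operatorname{ess\,inf}\cO(t)=0$. If $\Phi_\ttu(p)=cp$, let $c'$ be the drift of $T^\ttd$ and take $s=t/(c+c')$. Then $c's\le\cO(t)\le T^\ttd(s)$. Since $\Phi_\ttd(q)/q\to c'$ as $q\to\infty$, the essential infimum of $T^\ttd(s)$ is $c's$. Hence $\operatorname{ess\,inf}\cO(t)=c't/(c+c')<t$. The symmetric statements hold for $t-\cO(t)$.

Thus the essential bounds of $\cO(t)/t$ are distinct and do not depend on $t$. By Lemma \ref{firstorder}(a) and convergence of types, each $\cO(t)/t$ is distributed as an increasing affine image of $Z$. So $Z$ is bounded, and the law of $\cO(t)/t$ does not depend on $t$. Formula (\ref{double}) becomes
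\begin{equation}\label{stieltjes}
\E\left[\frac1{p(1-\cO(1))+q\,\cO(1)}\right]=\frac{\Phi_\ttu(p)/p+\Phi_\ttd(q)/q}{\Phi_\ttu(p)+\Phi_\ttd(q)}.
\end{equation}
For $p\ne q$, the right-hand side determines the ratio $\Phi_\ttd(q)/\Phi_\ttu(p)$. The left-hand side is homogeneous of degree $-1$, so this ratio is homogeneous of degree $0$. Hence, for each $r>0$, the quantity $\Phi_\ttd(rq)/\Phi_\ttd(q)=\Phi_\ttu(rp)/\Phi_\ttu(p)$ depends neither on $p$ nor on $q$. The two exponents are therefore multiples of one power $p^\alpha$. They are not both linear, so $\alpha\in[0,1)$ and the essential bounds are $0$ and $1$. This is (II).

\medskip\noindent\emph{Case 3: $y=o(u)$, $\Phi_\ttu(p)=cp$, and $\Phi_\ttd$ is not linear.}
For all $t>0$, $O^\ttd(ut)/y$ converges to the non-degenerate variable $T^\ttd(t/c)$. As at the end of the proof of Lemma \ref{stable}, $Z$ is $\alpha$-stable and $a(ut)/a(u)\to t^{1/\alpha}$. Since $Z$ is bounded below, $\alpha<1$. This is (I).

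\medskip\noindent\emph{Case 4: $y=o(u)$ and $\Phi_\ttu$ is not linear.}
For $s,t>0$ we have $\PP(L(t)\le s)\ge\PP(T^\ttu(s)>t)>0$, and $L(t)>0$ almost surely. So $T^\ttd(L(t))$ is non-degenerate, with essential infimum $0$. By Lemma \ref{firstorder}(b) and convergence of types, $Z$ is bounded below, and for regular $t$ we have $a(ut)/y\to g(t)>0$, where
\begin{equation}\label{eqrigid0}
\E\big[e^{-\Phi_\ttd(q)L(t)}\big]=\widehat Z(g(t)q)\qquad\text{for all }q>0.
\end{equation}
This identity shows that $g$ is non-decreasing. Taking right limits, we extend $g$ and (\ref{eqrigid0}) to all $t\ge0$.

By Lemma \ref{rigid} below, $\Phi_\ttu(p)=cp^\alpha$ with $\alpha\in[0,1)$, and $\Phi_\ttd$ is a multiple of a power if $\alpha>0$. In particular $t=1$ is regular, so $a(u)\sim g(1)y$. Since $L(1)\eqlaw L_\alpha(1)/c$, we obtain (\ref{typeIII}) with $\Psi(q):=\Phi_\ttd(q/g(1))/c$.

The variable $L_\alpha(1)$ is unbounded, hence so is $Z$. Let $\kappa>0$ be the rate of the jumps of $T_\alpha$ larger than $1$, killing included. Then
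\[
\widehat Z(q)\ge e^{-1}\,\PP\big(L_\alpha(1)\le1/\Psi(q)\big)\ge e^{-1}\big(1-e^{-\kappa/\Psi(q)}\big).
\]
As $\Psi(q)=O(q)$, the function $q\widehat Z(q)$ stays away from zero as $q\to\infty$. For a stable law that is bounded below, it would tend to zero. Thus $Z$ is not stable, and (III) holds.
\end{proof}

\subsection{Step 3: from subsequences to the full limit}

The law of $Z$ determines which type occurs in Lemma \ref{types}. For type (III), it also determines whether the directions are exchanged. Hence the same alternative holds for all sequences.

\medskip\noindent\emph{Type (I).}
We have $a\in\RV(1/\alpha)$, and $a(t)=O(t)$ forces $\alpha\ge1$. So every sequence has a subsequence carrying a linear frame. Along such a frame $M_\ell(u)\sim x_\ell$, and (\ref{wlln}) gives $\Theta_\ell(2M_\ell(u))/\Theta_\ell(M_\ell(u))\to1$. This convergence therefore holds as $u\to\infty$ without restriction. Since $M_\ell$ is continuous and unbounded and $\Theta_\ell$ is monotone, both $\Theta_\ell$ are slowly varying.

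We now apply Lemma \ref{stable} to the canonical frame. As functions of $n$, we have $\eta\in\RV(1/\alpha-1)$ and $z_\ell=\eta x_\ell\in\RV(1/\alpha)$.

Suppose that $\alpha>1$. Since $n\tail_\ell(z_\ell)\le Q(\eta)=O(1)$, we have $\tail_\ell(t)=O(t^{-\alpha'})$ for every $\alpha'<\alpha$. So both runs are integrable, and $\mu_\ell\to\E[\tau^\ell]$. The variables $A^\ttu(1)$ and $A^\ttd(1)$ are independent and their difference is tight up to shifts, so each of them is tight up to shifts. Multiplying $A^\ell(1)$ by $\mu_\ell/\E[\tau^\ell]$ thus changes it by a constant plus $o_\PP(1)$. It follows that
\[
\frac1{n\eta}\sum_{k\le n}\left(\frac{\tau_k^\ttu}{\E[\tau^\ttu]}-\frac{\tau_k^\ttd}{\E[\tau^\ttd]}\right),
\]
suitably shifted, converges in law to $-Z$. The summands are a fixed multiple of $\tau_k^{\mathtt c}$, so (S) holds.

Suppose that $\alpha=1$. The L\'evy measure of $-Z$ has density $c_\ttu w^{-2}$ for $w>0$ and $c_\ttd w^{-2}$ for $w<0$, for some constants with $c_\ttu+c_\ttd>0$. The criterion for null arrays gives (\ref{tails}). Hence $q_\ell(n)/z_\ell\to c_\ell$, that is, $\ep_\ell(n)/\eta\to c_\ell$. Since $\eta$ is slowly varying, (C) holds.

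\medskip\noindent\emph{Type (II).}
The law of $Z$ determines that of $\cO(1)$. By (\ref{stieltjes}), it determines $\alpha$ and $w_\ttd/w_\ttu$. Hence $\phi_\ttd(q/u)/\phi_\ttu(p/u)\to(w_\ttd/w_\ttu)(q/p)^\alpha$ as $u\to\infty$ without restriction. The Tauberian theorem gives (A).

\medskip\noindent\emph{Type (III).}
At most one positive value of $\alpha$ can occur in (\ref{typeIII}). Indeed, if $\alpha>0$, then $\widehat Z(q)=\E[\exp(-cq^\gamma L_\alpha(1))]$. The behavior of $\widehat Z$ at zero determines $\gamma$, so $\widehat Z$ determines the law of $cL_\alpha(1)$. It therefore determines
\[
\frac{\E[L_\alpha(1)^2]}{\E[L_\alpha(1)]^2}=\frac{2\,\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)},
\]
which is strictly decreasing in $\alpha$.

Consequently the continuous function $u\mapsto\phi_\ttu(2/u)/\phi_\ttu(1/u)$ has at most two limit points at infinity. Its limit points form an interval, so it converges. Thus $\alpha$ does not depend on the subsequence. By the last identity in (\ref{typeIII}), neither does $\Psi$, which is positive and satisfies $\Psi(0+)=0$. All the statements in (III) therefore hold as $u\to\infty$ without restriction. In particular $\tail_\ttu\in\RV(-\alpha)$.

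We now use the following fact \cite[VIII.8, Lemma 3]{Feller}. Let $U$ be monotone, $r_{k+1}/r_k\to1$ and $v_k\to\infty$. If $r_kU(v_kx)$ has a finite positive limit for all $x>0$, then $U$ is regularly varying and the limit is a multiple of the corresponding power. We apply this to $U(x)=\phi_\ttd(1/x)$, $r_k=1/\phi_\ttu(1/k)$ and $v_k=a(k)$. It gives $\phi_\ttd(1/x)\in\RV(-\gamma)$ and $\Psi(q)=cq^\gamma$, even when $\alpha=0$. Here $\gamma\le1$ by concavity, and $\gamma>0$ because $\Psi(0+)=0$. So $\Theta_\ttd\in\RV(1-\gamma)$.

Finally, $a(u)=o(u)$ implies that $\limsup\phi_\ttd(1/u)/\phi_\ttu(1/u)\le\Psi(q)$ for every $q>0$. Letting $q\to0$ gives $\Theta_\ttd=o(\Theta_\ttu)$. Hence (E) holds, and Theorem \ref{main} is proved. \qed

\section{Rigidity of time-changed subordinators}\label{rigidity}

It remains to prove the lemma used in Case 4. It describes when a subordinator, run with the inverse of an independent one, has the same law at all times up to scale.

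\begin{lem}\label{rigid}
Let $T$ be a subordinator with exponent $\Phi\neq0$ and inverse $L$. Let $\Psi\ne0$ be an exponent with $\Psi(0+)=0$. Suppose that there are a non-decreasing function $g\geq0$ and a Laplace transform $H$ of a probability law on $[0,\infty)$ such that
\begin{equation}\label{eqrigid}
\E\big[e^{-\Psi(q)L(t)}\big]=H(g(t)q)\qquad\text{for all }t\ge0,\ q>0.
\end{equation}
Then either $\Phi$ is constant, or $\Phi(p)=cp^\alpha$ and $\Psi(q)=c'q^\gamma$ with $c,c'>0$ and $\alpha,\gamma\in(0,1]$.
\end{lem}

\begin{proof}
For $t>0$ we have $L(t)>0$ almost surely. Hence $g(t)>0$ and $H$ is strictly decreasing. The function $\Psi$ is continuous and strictly increasing.

\medskip\noindent\emph{First case: $\Phi$ is unbounded.}
Let $V(t):=\E[L(t)]$. From $L(t)=\int_0^\infty\mathbf 1_{\{T(s)\le t\}}ds$ we get $V(t)\le e^t/\Phi(1)$ and, by the Markov property, $\E[L(t)^2]\le2V(t)^2$. The inequalities $x-x^2/2\le1-e^{-x}\le x$ and (\ref{eqrigid}) then give
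\begin{equation}\label{twosided}
1-V(t)\Psi(q)\le\frac{1-H(g(t)q)}{V(t)\Psi(q)}\le1\qquad\text{for all }t,q>0.
\end{equation}
Since $\Phi$ is unbounded, $L(0)=0$ almost surely. So $V(r)\to0$ and $g(r)\to0$ as $r\downarrow0$. We apply (\ref{twosided}) to the two pairs $(r,g(t)q)$ and $(t,g(r)q)$. As $r\downarrow0$, this gives
\[
V(r)\,\Psi(g(t)q)\sim1-H(g(r)g(t)q)\sim V(t)\,\Psi(g(r)q).
\]
Hence $\Psi(g(t)q)/V(t)=\lim_{r\downarrow0}\Psi(g(r)q)/V(r)$ does not depend on $t$. Rescale $H$ so that $g(1)=1$, and put $v:=V/V(1)$. Then
\begin{equation}\label{mult}
\Psi(g(t)q)=v(t)\Psi(q)\qquad\text{for all }t,q>0.
\end{equation}
Using (\ref{eqrigid}) at the times $t$ and $1$, we get
\[
\E\big[e^{-\Psi(q)L(t)}\big]=\E\big[e^{-\Psi(g(t)q)L(1)}\big]=\E\big[e^{-\Psi(q)v(t)L(1)}\big].
\]
The range of $\Psi$ is a non-trivial interval, so $L(t)\eqlaw v(t)L(1)$.

Let $\mathbf e$ be an independent standard exponential variable. Since $\PP(T(s)\le\mathbf e/p)=e^{-s\Phi(p)}$, the variable $L(\mathbf e/p)$ is exponential with rate $\Phi(p)$. Therefore $\Phi(p)\,v(\mathbf e/p)\,L(1)\eqlaw\mathbf e$ for every $p>0$. The characteristic function $\Gamma(1+i\theta)$ of $\log\mathbf e$ never vanishes, so the law of $\Phi(p)v(\mathbf e/p)$ does not depend on $p$. Two non-decreasing right-continuous functions of $\mathbf e$ with the same law are equal. Hence $\Phi(p)v(t/p)=\Phi(1)v(t)$ for all $p,t>0$.

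Taking $t=p$ gives $\Phi=\Phi(1)v$, and then $v(p)v(t/p)=v(t)$. So $v(t)=t^\alpha$, where $\alpha\in(0,1]$ because $\Phi$ is concave and unbounded. By (\ref{mult}), $\Psi(g(t))=t^\alpha\Psi(1)$, so $g$ maps $(0,\infty)$ onto itself. Then (\ref{mult}) reads $\Psi(xq)\Psi(1)=\Psi(x)\Psi(q)$ for all $x,q>0$, and $\Psi$ is a multiple of a power $q^\gamma$ with $\gamma\in(0,1]$.

\medskip\noindent\emph{Second case: $\Phi$ is bounded and not constant.}
We show that this is impossible. Dividing $\Phi$ and $\Psi$ by $\Phi(\infty)$ preserves (\ref{eqrigid}). So we may assume that $T$ is a compound Poisson process of rate one, with i.i.d.\ jumps $\xi_i\in(0,\infty]$ that are finite with positive probability. Put
\[
G(t):=\PP(\xi_1\le t),\qquad K_t:=\min\{k:\xi_1+\dots+\xi_k>t\},\qquad f_t(z):=\E[z^{K_t}].
\]
Given $K_t$, the variable $L(t)$ is a sum of $K_t$ independent standard exponential variables. Since $K_0=1$, we have $g(0)>0$, and we rescale $H$ so that $g(0)=1$. Then (\ref{eqrigid}) becomes
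\begin{equation}\label{poincare}
H(q)=\frac1{1+\Psi(q)},\qquad f_t(H(q))=H(g(t)q).
\end{equation}
Hence $f_s\circ f_t=f_t\circ f_s$ on the range of $H$, and therefore as power series.

The coefficient of $z$ in $f_t$ is $1-G(t)$, and that of $z^2$ is $\pi_t:=G(t)-\PP(\xi_1+\xi_2\le t)$. Comparing the coefficients of $z^2$ in the commutation relation gives
\begin{equation}\label{order2}
\pi_s\,G(t)(1-G(t))=\pi_t\,G(s)(1-G(s)).
\end{equation}

Suppose first that $G$ takes arbitrarily small positive values. Since $G(s)-G(s)^2\le\pi_s\le G(s)$, dividing (\ref{order2}) by $G(s)$ and letting $G(s)\downarrow0$ gives $\pi_t=G(t)(1-G(t))$. This says that $\xi_1+\xi_2$ has the same law as $\xi_1\vee\xi_2$. That is impossible, because the sum is never smaller than the maximum and is larger when both jumps are finite.

Otherwise, the law of $\xi_1$ has an atom of mass $\theta>0$ at the smallest point $t_*>0$ of its support. With $\rho:=1-\theta\in[0,1)$, we have
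\[
f_{t_*}(z)=\rho z+\theta z^2,\qquad f_{2t_*}(z)=p_1z+p_2z^2+\theta^2z^3,\qquad p_1+p_2+\theta^2=1.
\]
These two polynomials commute. The coefficients of $z^5$ and $z^4$ give
\[
2p_2\theta^3=3\rho\theta^4,\qquad\theta(p_2^2+2p_1\theta^2)=p_2\theta^2+3\rho^2\theta^3.
\]
So $p_2=\frac32\rho\theta$ and $p_1=\frac34\rho+\frac38\rho^2$. On the other hand, $p_1=1-\theta^2-p_2=\frac12\rho+\frac12\rho^2$. Thus $\rho(2-\rho)=0$, which forces $\rho=0$ and $f_{t_*}(z)=z^2$. By (\ref{poincare}) and the concavity of $\Psi$, for all $k\ge1$,
\[
(1+\Psi(1))^{2^k}=1+\Psi\big(g(t_*)^k\big)\le1+g(t_*)^k\,\Psi(1).
\]
This fails for large $k$, and the proof is complete.
\end{proof}

\end{document}
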